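# An elementary proof of Schweig's theorem on rank-selected posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweig found convex-ear decompositions for rank-selected supersolvable lattices, geometric lattices and face posets. He deduced that their h-vectors are top-heavy and that their g-vectors are M-vectors. We obtain the decompositions from one short lemma about sorting, and the numerical conclusions by linear algebra, without the hard Lefschetz theorem.

## 1. Introduction

All posets and complexes are finite. Let $P$ be one of the following:

- **(a)** a supersolvable lattice of rank $n$ with $\mu(x,y)\neq0$ for all $x<y$;
- **(b)** a geometric lattice of rank $n$;
- **(c)** the face poset, ranked by cardinality, of a shellable simplicial complex whose facets all have $n$ vertices;
- **(d)** the face poset of a Cohen–Macaulay complex (over any field) whose facets have $n$ vertices.

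Fix a nonempty $S\subseteq[n-1]$ and put $d=|S|$. Let $\Delta_S$ be the complex of chains of $P$ whose elements have ranks in $S$, and let $(h_0,\dots,h_d)$ be its h-vector. Write $\Delta=\Delta_{[n-1]}$.

A *convex-ear decomposition* of a $(d-1)$-dimensional complex expresses it as a union of subcomplexes $\Sigma_1,\Sigma_2,\dots$ with the following properties. The first is the boundary of a simplicial $d$-polytope. Each later $\Sigma_t$ is a $(d-1)$-ball, is a proper subcomplex of such a boundary, and meets $\Sigma_1\cup\dots\cup\Sigma_{t-1}$ exactly in $\partial\Sigma_t$.

**Theorem (Schweig [15]).**

1. *In cases (a)–(c), $\Delta_S$ has a convex-ear decomposition.*
2. *In cases (a)–(d), $h_i\le h_{i+1}$ and $h_i\le h_{d-i}$ for $i<d/2$, and $(h_0,h_1-h_0,\dots,h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})$ is an M-vector.*

Part 2 is Theorem 1.1 of [15], and part 1 collects the decompositions of that paper.

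### Previous proofs

Nyman and Swartz [13] proved part 1 for geometric lattices without rank selection, and Woodroofe [21] axiomatized their method. The simplest complete proof I know is Schweig's published one. In [16] he decomposes rank-selected Boolean lattices and treats (a). In [17] he extends the Boolean decomposition to suitable unions of Boolean lattices and treats (b) and (c). That argument imports a theorem and three lemmas from [16], and the analysis of nbc-bases from [13].

Part 2 then follows from theorems of Chari [6] and Swartz [20]. Both rest on the hard Lefschetz theorem for polytopes, and Swartz also uses canonical modules. Another route to part 2 is the Lefschetz theorem for doubly Cohen–Macaulay complexes of Adiprasito, Papadakis and Petrotou [1], which contains the g-theorem for spheres.

### What is new

The theorem is known. The contribution is a simpler proof.

- **Rank selection takes one two-case argument** (Lemma 2). It replaces both the Boolean decomposition of [16] and its extension in [17], and the ear axioms follow at once. With the direct check of the three families in Lemma 1, no EL-labelings or nbc-bases are needed. A reader willing to quote Chari and Swartz, as Schweig does, can stop after Section 3.
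- **Hard Lefschetz is not needed.** Section 4 replaces it, and the theorems of Chari and Swartz, by a triangular matrix and a split exact sequence.
- **The inequalities also have a counting proof**, with no algebra or topology. It is given in Section 5, which the proof of the theorem does not use.

### Standard facts

An ordering of the facets of a pure complex is a *shelling* if, for each facet $F$, the faces that first appear in $F$ form an interval $[R(F),F]$. We use the following classical facts.

**(F1)** (Birkhoff.) A distributive lattice with a maximal chain $m_0<\dots<m_n$ is graded, and has a lattice embedding into $2^{[n]}$ with $m_i\mapsto[i]$.

**(F2)** The reverse of a shelling of a polytope boundary is a shelling [22, Lemma 8.10]. A shellable, full-dimensional, proper subcomplex of a sphere is a ball [7].

**(F3)** Let $\Gamma$ be a pure $(d-1)$-dimensional complex with face ring $\mathbb Q[\Gamma]$. Let $\theta=(\theta_1,\dots,\theta_d)$ be linear forms whose restrictions to each facet are linearly independent. If $\Gamma$ is shellable, then $\mathbb Q[\Gamma]$ is a free graded $\mathbb Q[\theta]$-module. Whenever it is free, $\mathbb Q[\Gamma]/(\theta)$ has Hilbert function $h(\Gamma)$. The Hilbert function of any standard graded algebra is an M-vector. See [19, Chapters II and III].

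**(F4)** Every Cohen–Macaulay complex has the same f-vector as some shellable complex [19, §II.3].

In a face poset, the number of chains with ranks $s_1<\dots<s_k$ is the number of faces of size $s_k$ times a multinomial coefficient. So $h(\Delta_S)$ depends only on the f-vector, and (F4) reduces (d) to (c). From now on we consider (a)–(c).

## 2. Sorted covers

Let $B$ be the complex of chains of nonempty proper subsets of $[n]$. It is the boundary of a simplicial polytope, the polar of the permutohedron. We identify its facets with permutations $w=w_1\cdots w_n$, the vertex of rank $k$ being $\{w_1,\dots,w_k\}$. Let $D(w)\subseteq w$ consist of the vertices whose rank $k$ is a descent, meaning $w_k>w_{k+1}$.

A face $G=\{T_1\subset\dots\subset T_k\}$ cuts $[n]$ into *blocks* $T_1,\ T_2\setminus T_1,\ \dots,\ [n]\setminus T_k$. Let $\operatorname{sort}(G)$ be the permutation that lists these blocks in turn, each in increasing order. Two properties are immediate.

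**(S1)** $\operatorname{sort}(G)=w$ if and only if $D(w)\subseteq G\subseteq w$.

**(S2)** Among the facets containing $G$, the facet $\operatorname{sort}(G)$ is lexicographically first. Among the vertices of a given rank in these facets, its vertex is the unique one with the least sum of elements.

A *sorted cover* of $\Delta$ is a sequence of subcomplexes $B_1,B_2,\dots$ with union $\Delta$, each identified with $B$ by a rank-preserving isomorphism, such that:

> $(*)$ If a face $G$ of $B_j$ lies in an earlier copy, then $\operatorname{sort}(G)$, computed in $B_j$, also lies in an earlier copy.

This condition is due to Schweig [17].

**Lemma 1.** *In cases (a)–(c), $\Delta$ has a sorted cover.*

*Proof.* **(a)** By definition [18], there is a maximal chain $M=\{m_0<\dots<m_n\}$ which, together with any other chain, generates a distributive sublattice. Put
$$\tau(x)=\{i\in[n]: x\wedge m_i\ne x\wedge m_{i-1}\}.$$
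On every distributive sublattice containing $M$, the map $\tau$ is the embedding of (F1). Take all such sublattices that $\tau$ maps onto $2^{[n]}$, in any order. Let the $B_j$ be the order complexes of their proper parts, identified with $B$ by $\tau$.

Each vertex of $\operatorname{sort}(G)$ has the form $x\vee(m_i\wedge y)$ with $x,y\in G\cup\{\hat0,\hat1\}$. It therefore lies in every sublattice containing $G$ and $M$, which gives $(*)$.

To see that the $B_j$ cover $\Delta$, let $C=\{y_0<\dots<y_n\}$ be a maximal chain. Its image under $\tau$ is a permutation $w$. If $w_k<w_{k+1}$, then
$$y_k=y_{k-1}\vee(m_{w_k}\wedge y_{k+1}).$$
Since $\mu(y_{k-1},y_{k+1})\ne0$, we can replace $y_k$ by a different element to get a maximal chain $C'$. The displayed formula shows that $C'$ and $M$ generate a sublattice containing $C$. It also shows that the permutation of $C'$ is not $w$, so it is $w$ with $w_k$ and $w_{k+1}$ interchanged.

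Repeating this step, we reach a chain with permutation $n\cdots21$ which, with $M$, generates a sublattice containing $C$. The image of this sublattice contains every singleton $[i]\cap\{i,\dots,n\}$, so it is $2^{[n]}$.

**(b)** Order the atoms linearly. A *basis* is a set $I$ of $n$ atoms with join $\hat1$. Identify $I$ with $[n]$ in increasing order, so that the joins of subsets of $I$ give a copy of $B$. These copies cover $\Delta$: given a maximal chain $(y_k)$, choose for each $k\geq1$ an atom below $y_k$ but not below $y_{k-1}$. List all bases lexicographically.

Suppose $G$ lies in the copies of $I$ and of an earlier basis $I'$. Then the least atom $a$ of their symmetric difference lies in $I'$. In the copy of $I$, write $\operatorname{sort}(G)=b_1\cdots b_n$ and $y_k=b_1\vee\dots\vee b_k$. Let $k$ be least with $a\le y_k$, and let $p<k$ be greatest with $y_p\in G\cup\{\hat0\}$. Then $b_{p+1}<\dots<b_k$, and $y_p$ is a join of atoms of $I'\setminus\{a\}$.

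If $b_k<a$, then $b_{p+1},\dots,b_k$ also lie in $I'\setminus\{a\}$. This gives $a\le y_k\le\bigvee(I'\setminus\{a\})$, which is impossible for a basis. So $a<b_k$. Since $y_{k-1}\vee a=y_k$, replacing $b_k$ by $a$ in $I$ gives an earlier basis whose copy contains $\operatorname{sort}(G)$.

**(c)** Let $F_1,F_2,\dots$ be a shelling, and let $B_j$ consist of the chains of nonempty proper subsets of $F_j$. These cover $\Delta$. Number the vertices of $F_j$ so that those of $R(F_j)$ come last. A face $G$ of $B_j$ lies in an earlier copy exactly when its last block meets $R(F_j)$. In that case the largest letter of this block is in $R(F_j)$, and this letter forms the last block of $\operatorname{sort}(G)$. ∎

The copies in (a) and (c), and the numbering in (c), are those of [15]. The copies in (b) are those of [13], except that we allow all bases.

## 3. Rank selection and ears

Fix a sorted cover. For each face $c$ of $B_j$ with rank set $[n-1]\setminus S$, let
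$$X(j,c)=\{G\in\Delta_S: G\cup c\in B_j\}.$$
This is the link of $c$ in $B_j$, so it is the boundary of a simplicial $d$-polytope. Every face of $\Delta_S\cap B_j$ lies in some $X(j,c)$. (Spheres of this kind appear in [15], where they are credited to Wachs.)

Put $\sigma(c)=\sum_{T\in c}\sum_{a\in T}a$. List all these spheres as $X_1,X_2,\dots$, first by increasing $j$ and then by increasing $\sigma(c)$, breaking ties arbitrarily. Put
$$\Gamma_t=X_1\cup\dots\cup X_t,\qquad Y_t=X_t\cap\Gamma_{t-1}\quad(t\ge2).$$

**Lemma 2.** *Each $X_t$ is shellable. For $t\ge2$, the complex $Y_t$ is generated by a nonempty initial segment of a shelling of $X_t$.*

*Proof.* Let $X_t=X(j,c)$. Its facets are the sets $w\setminus c$ with $w\supseteq c$. Order them lexicographically by $w$. By (S2), the first facet containing a face $G$ is
$$G^*=\operatorname{sort}(G\cup c)\setminus c.$$
By (S1), the faces with $G^*=w\setminus c$ form the interval $[D(w)\setminus c,\ w\setminus c]$. So this order is a shelling.

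We claim that $G\in Y_t$ implies $G^*\in Y_t$. Let $w=\operatorname{sort}(G\cup c)$.

*Case 1: $w$ has a descent $k\notin S$.* Interchanging $w_k$ and $w_{k+1}$ leaves $G^*$ unchanged and turns $c$ into a face $c'$ with $\sigma(c')<\sigma(c)$. So $G^*$ lies in the earlier sphere $X(j,c')$.

*Case 2: all descents of $w$ are in $S$.* Then $D(w)\subseteq G$, so $w=\operatorname{sort}(G)$. By (S2), every other $X(j,c')$ containing $G$ has $\sigma(c')>\sigma(c)$, and so comes later. Since $G\in Y_t$, it must lie in a copy earlier than $B_j$. By $(*)$, so does $w$. Hence $G^*$ lies in an earlier sphere.

This proves the claim. Since $\emptyset\in Y_t$, the claim shows that $Y_t$ is generated by a nonempty set of facets of $X_t$. Move these facets to the front, keeping the order within both groups (compare [4, §2]). The first facet containing $G$ is still $G^*$. For $G\in Y_t$ this follows from the claim, and for $G\notin Y_t$ no facet containing $G$ was moved. So the new order is again a shelling. ∎

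**Proof of part 1.** Let $\Sigma_1=X_1$. For $t\ge2$, let $\Sigma_t$ be generated by the facets of $X_t$ not in $Y_t$, and omit it if there are none. Then $\Gamma_t=\Gamma_{t-1}\cup\Sigma_t$, so these complexes cover $\Delta_S$. For $t\ge2$, the facets of $\Sigma_t$ form a proper final segment of a shelling of $X_t$, so $\Sigma_t$ is a ball by (F2).

It remains to show that $\Sigma_t\cap Y_t=\partial\Sigma_t$. The boundary is generated by the ridges of $X_t$ that lie in one facet of $\Sigma_t$ and one facet of $Y_t$, so it is contained in $\Sigma_t\cap Y_t$. Conversely, a face $G\in\Sigma_t\cap Y_t$ lies in a facet of each kind. The facets of $X_t$ containing $G$ are connected through ridges containing $G$, so one of these ridges lies in a facet of each kind. Thus $G\in\partial\Sigma_t$. ∎

## 4. The h-vector

The first lemma is the standard $\mathfrak{sl}_2$ computation. We include its proof.

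**Lemma 3.** *Let $Q=\mathbb Q[u_1,\dots,u_q]/(u_1^{e_1+1},\dots,u_q^{e_q+1})$ and $e=\sum e_k$. Let $U$ be multiplication by $\sum u_k$. Then $U^{e-2i}:Q_i\to Q_{e-i}$ is bijective for $i\le e/2$.*

*Proof.* Define $V$ on monomials by $Vu^a=\sum_k a_k(e_k+1-a_k)\,u^a/u_k$. Checking one variable at a time gives $VU-UV=e-2i$ on $Q_i$. Hence, on $Q_i$,
$$VU^s=U^sV+s(e-2i+1-s)\,U^{s-1}.$$
Suppose $v\in Q_i$ and $U^{e-2i}v=0$. Taking $s=e-2i+1$ gives $U^{e-2i+1}Vv=0$, so $Vv=0$ by induction on $i$. Taking $s=e-2i,\dots,1$ in turn now gives $v=0$. Finally, $\dim Q_i=\dim Q_{e-i}$. ∎

**Lemma 4.** *For each sphere $X=X(j,c)$ there are linear forms $\theta_1,\dots,\theta_d,\ell$ such that, for all $i<d/2$, the ring $\mathbb Q[X]/(\theta,\ell^{d-2i})$ vanishes in degree $d-i$.*

*Proof.* The face $c$ has $n-d$ blocks. A facet of $X$ amounts to an ordering of each block. The vertices of $X$ correspond to the nonempty proper subsets $T$ of the blocks, and the vertices of a facet are the initial segments of its orderings. Write $x_T$ for the variables of $\mathbb Q[X]$.

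*Generators.* For a nonempty subset $F$ of a block $E$, allowing $F=E$, put
$$y_F=\sum_{T\cap F\ne\emptyset}x_T-\sum_{T\ni\min E}x_T .$$
For a vertex $T\subset E$ we have $y_E-y_{E\setminus T}=\sum_{T'\subseteq T}x_{T'}$. By induction on $|T|$, the $y_F$ therefore span all linear forms. Write $y_a=y_{\{a\}}$, and note that $y_{\min E}=0$ for each block $E$. Let $\theta$ consist of the other $d$ forms $y_a$.

*Relations.* On a given facet, $y_F$ has the same restriction as $y_a$, where $a$ is the first element of $F$ in that facet's ordering. So for nonempty subsets $F,H$ of one block, each of the products
$$(y_F-y_{F\cup H})(y_H-y_{F\cup H}),\qquad (y_F-y_H)\prod_{a\in H\setminus F}(y_H-y_a)\ \ (F\subsetneq H),\qquad \prod_{a\in H}(y_H-y_a)$$
has a vanishing factor on every facet. These products are therefore zero in $\mathbb Q[X]$.

Take new variables $z_F$, one for each $y_F$. For $\varepsilon\in\mathbb Q$, let $J_\varepsilon\subseteq\mathbb Q[z]$ be generated by the following, with $F,H$ in a common block:
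$$\begin{aligned}
&(z_F-\varepsilon^{|H\setminus F|}z_{F\cup H})(z_H-\varepsilon^{|F\setminus H|}z_{F\cup H})&&(F,H\text{ incomparable}),\\
&(z_F-\varepsilon^{|H\setminus F|}z_H)\,z_H^{|H\setminus F|}&&(F\subsetneq H),\\
&z_H^{|H|}.
\end{aligned}$$
All $y_a$ vanish modulo $\theta$. So for $\varepsilon\neq0$, the substitution $z_F\mapsto\varepsilon^{-|F|}y_F$ gives a surjection $\mathbb Q[z]/J_\varepsilon\to\mathbb Q[X]/(\theta)$.

Let $L=\sum_F z_F$. It suffices to find $\varepsilon\ne0$ such that $J_\varepsilon+(L^{d-2i})$ contains all forms of degree $d-i$, for each $i<d/2$. We can then take $\ell$ to be the image of $L$. This condition says that finitely many matrices, with entries polynomial in $\varepsilon$, are surjective. If it holds at $\varepsilon=0$, it holds for all but finitely many $\varepsilon$.

*The case $\varepsilon=0$.* The ideal $J_0$ is generated by monomials. The monomials outside it are the products, over the blocks $E$, of monomials
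$$z_{F_1}^{a_1}\cdots z_{F_k}^{a_k}\,z_E^{a},$$
where $k\ge0$ and
$$\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k\subsetneq E,\qquad 1\le a_r<|F_r\setminus F_{r-1}|,\qquad 0\le a<|E\setminus F_k|.$$
Group these monomials into *boxes* by fixing the chain in every block. In a nonempty box, the degree contributed by $E$ runs from $k$ to $|E|-1-k$. Since $\sum_E(|E|-1)=d$, the total degree runs from $\kappa$ to $d-\kappa$, where $\kappa$ is the sum of the $k$'s.

Multiplying a monomial by a variable gives zero, a monomial of the same box, or a monomial with larger $\kappa$. So multiplication by $L$ on $\mathbb Q[z]/J_0$ is block triangular. Its diagonal block on a box is the operator $U$ of Lemma 3, with $e=d-2\kappa$ and degrees shifted by $\kappa$. Hence $L^{d-2i}$ maps degree $i$ bijectively onto degree $d-i$, as required. ∎

The statement of Lemma 4 is a special case of hard Lefschetz, and it can also be reached by edge contractions [12]. The generators and quadratic relations above come from the theory of Chow rings of matroids [3, 11]. The monomials are those of Feichtner and Yuzvinsky [8], and their grouping into boxes is used in [2]. The gluing argument below adapts ideas from [20] and [1].

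**Proof of part 2.** Choose linear forms $\theta_1,\dots,\theta_d,\ell$ in the variables of $\Delta_S$ so that $\theta$ is independent on every facet and the conclusion of Lemma 4 holds on every $X_t$. This is possible because each of these finitely many conditions is Zariski open and nonempty. Write $A(\Gamma)=\mathbb Q[\Gamma]/(\theta)$.

For $i<d/2$, the map $\ell^{d-2i}:A(X_t)_i\to A(X_t)_{d-i}$ is surjective. The two spaces have equal dimension, by (F3) and the Dehn–Sommerville relations. So the map is injective.

For $t\ge2$, restriction gives an exact sequence
$$0\to\mathbb Q[\Gamma_t]\to\mathbb Q[\Gamma_{t-1}]\oplus\mathbb Q[X_t]\to\mathbb Q[Y_t]\to0 .$$
By Lemma 2, $Y_t$ is shellable of dimension $d-1$. So $\mathbb Q[Y_t]$ is free over $\mathbb Q[\theta]$, and the sequence splits. By induction, the restriction map $\mathbb Q[\Delta_S]\to\bigoplus_t\mathbb Q[X_t]$ is a split injection of graded $\mathbb Q[\theta]$-modules.

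A graded direct summand of a finitely generated graded free module is free. So $A=A(\Delta_S)$ has $\dim A_i=h_i$. The splitting also shows that $A\to\bigoplus_tA(X_t)$ is injective, and this map commutes with multiplication by $\ell$.

Hence $\ell^{d-2i}:A_i\to A_{d-i}$ is injective for $i<d/2$, and so is $\ell:A_i\to A_{i+1}$. This gives both inequalities. It also gives $\dim(A/\ell A)_i=h_i-h_{i-1}$ for $1\le i\le d/2$, so the g-vector is an M-vector. ∎

## 5. Complement: the inequalities by counting

Let $W_j$ be the set of facets of $B_j$ that lie in no earlier copy. By $(*)$, a face $G$ of $B_j$ lies in no earlier copy exactly when $\operatorname{sort}(G)\in W_j$. By (S1), the intervals $[D(w),w]$, over all pairs $(j,w)$ with $w\in W_j$, therefore partition $\Delta$. It follows that the flag h-number $h_T$ counts the pairs in which $w$ has descent set $T$. Thus $h_i(\Delta_S)$ counts the pairs in which $w$ has exactly $i$ descents, all in $S$.

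A *switch* interchanges adjacent letters $w_k<w_{k+1}$. If a switch turns $w$ into $w'$, then $w=\operatorname{sort}(w\cap w')$. So $(*)$ shows that $W_j$ is closed under switches.

**Flag inequalities.** Suppose that $T'$ *dominates* $T$. This means that there is an injection from the permutations with descent set $T$ to those with descent set $T'$ that moves each permutation by a sequence of switches. Such an injection preserves each $W_j$, so $h_T\le h_{T'}$. With (F4), this recovers the flag inequalities of [15, §8].

**The inequalities of part 2.** We use valley hopping, a form of the Foata–Strehl action [9]. In a word with distinct letters, bordered by $\infty$ at both ends, take a letter with a smaller left neighbour and a larger right neighbour. It *hops* leftwards over the maximal run of smaller letters preceding it. Hops are the cover relations of a partition of the permutations of an $e$-set into Boolean lattices. Each hop adds one descent, and the descent numbers at the bottom and top of each lattice sum to $e-1$. See [5, 14] or [10, Chapter 4].

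Cut each permutation of $[n]$ after every position in $[n-1]\setminus S$, and hop within each segment separately. This partitions the permutations into Boolean lattices. They are graded by the number of descents in $S$, and each is centred at $d/2$.

A hop is a sequence of switches. It creates no descent between segments, since the first letter of a segment can only increase and the last can only decrease. So the permutations in $W_j$ with all descents in $S$ form an up-set in each of these lattices.

By double counting, the fraction of a level of a Boolean lattice occupied by an up-set weakly increases with the level. For $i<d/2$, levels $i+1$ and $d-i$ of our lattices are at least as large as level $i$. Summing over the lattices and over $j$ gives $h_i\le h_{i+1}$ and $h_i\le h_{d-i}$.

Nyman and Swartz [13] used closure under switches to prove $h_{i-1}\le h_i$ combinatorially for geometric lattices, in the range $i\le\frac27(d+\frac52)$. Valley hopping gives the full range.
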